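\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Limit laws for threshold exceedances\\
of Brown--Resnick processes with arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops limit theory for peaks-over-threshold statistics computed
from one realization of a Brown--Resnick process, without assuming short memory.
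The number of exceedances of a fixed level is asymptotically normal if and only
if the process is ergodic, and normality persists for slowly growing thresholds.
The standard deviation need not be the right normalization, since part of the
variance can be carried by single events that are too rare to be observed. For
every ergodic Brown--Resnick process this part is asymptotically at most one
half, and the bound is attained.

For regularly varying tail correlation functions, raising the threshold leads
from normal to stable limits. If the memory is long enough, it finally makes the
empirical distribution of the extremal increments inconsistent. In particular, a
conjecture of Oesting and Rapp on the limit of tail dependence estimators is
disproved.
\end{abstract}

\section{Introduction}

A standard model for extremes in space and time is built from a centered
Gaussian process $\{Y(t):t\in\Z^d\}$ with stationary increments, $Y(0)=0$ and
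variogram $\gamma(t)=\E Y(t)^2$. Let $\sum_i\delta_{U_i}$ be a Poisson point
process (PPP) on $(0,\infty)$ with intensity $u^{-2}\rd u$, and let $W_i$ be
independent copies of $W=\exp(Y-\gamma/2)$. The \emph{Brown--Resnick process}
\begin{equation}\label{BR}
 \xi(t)=\max_{i\in\mathbb N}U_iW_i(t),\qquad t\in\Z^d,
\end{equation}
is stationary and max-stable with standard Fr\'echet margins \cite{KSH}. With
$\bar\Phi$ denoting the standard normal survival function, its \emph{tail
correlation function} is
\[
 \chi(t)=\lim_{u\to\infty}\PP(\xi(t)>u\mid\xi(0)>u)
 =2\bar\Phi\bigl(\sqrt{\gamma(t)}/2\bigr).
\]

Engelke, Malinowski, Oesting and Schlather \cite{EMOS} showed that the law of the
incremental process $W$ can be recovered from the increments observed at single
high exceedances; see also \cite{EMKS}. The resulting peaks-over-threshold (POT)
method was formulated for independent replicates. When only one record
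$\{\xi(t)\}$ is available, on a neighborhood of $T_n=\{1,\dots,n\}^d$, it leads to
sums of the form
\begin{equation}\label{Sn}
 S_n(f)=\sum_{t\in T_n}f\bigl((\xi(t+k)/u_n)_{k\in K}\bigr).
\end{equation}
Here $u_n$ is the threshold and $K\subset\Z^d$ is a finite set containing $0$. We
call $f:(0,\infty)^K\to\R$ \emph{admissible} if it is bounded and measurable,
$f(x)=f(x\vee\1)$ and $f(\1)=0$. The choice $f(x)=\1\{x_0>1\}$ gives the number
of exceedances, denoted by $S_n$. The empirical distribution function of the
extremal increments and the empirical tail correlation are ratios of such sums.

Central limit theorems for statistics of this kind are known under mixing
conditions \cite{DM,DE,KDR} and, through association, under summability of the
covariances \cite{Spo}. For $d=1$, Oesting and Rapp \cite{OR} proved asymptotic
normality of tail dependence estimators under the sole condition
$\sum_t\chi(t)<\infty$. They showed that the order of $\Var S_n$ changes when
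this condition fails. For $\chi(t)=C|t|^{-\delta}$, $0<\delta<1$, they
conjectured that the estimators have a non-degenerate limit at the rate suggested
by the variance. Non-normal limits are common under long memory, for instance in
Poisson grain models \cite{KLNS} and for the empirical extremogram of
heavy-tailed linear time series \cite{SOS}. We know of no limit theorem for
\eqref{Sn} for a Brown--Resnick process that is ergodic and has
$\sum_t\chi(t)=\infty$.

In this paper, we first show that no condition beyond ergodicity is needed. For
every ergodic Brown--Resnick process, and for fixed or slowly growing thresholds,
\begin{equation}\label{CLT}
 \frac{S_n-\E S_n}{\sqrt{\kappa_n\Var S_n}}\dto N(0,1)
 \qquad\text{for some }\kappa_n\in[1/2,1]
\end{equation}
(Theorem \ref{thm:main}). The variogram may be anisotropic, irregular and of
arbitrarily slow growth, and it need not tend to infinity. In Section
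\ref{sec:rv} we turn to regularly varying $\chi$ and to higher thresholds. There
the constant $1/2$ is attained, and polynomially growing thresholds give stable
limits whose index depends on the threshold (Theorem \ref{thm:rv}). Section
\ref{sec:stat} draws the consequences for estimation and for the conjecture in
\cite{OR}.

A transition from normal to stable limits, with half of the variance lost at the
boundary, is known for sums of independent random exponentials and for the random
energy model \cite{BKL,BBM}. Theorem \ref{thm:main} can be read as saying that,
at moderate thresholds, no variogram takes an ergodic Brown--Resnick process past
this boundary.

\section{Arbitrary variograms}\label{sec:general}

We call the functions $\log(U_iW_i)$ the \emph{events} of $\xi$. They form a PPP
on $\R^{\Z^d}$, whose intensity measure we denote by $\mu$. On a finite set of
sites we may write $Y(t)=\ip{b_t}{G}$, where $G$ is standard normal in some
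$\R^p$ and $|b_s-b_t|^2=\gamma(s-t)$. For every \emph{anchor} $m\in\R^p$, the
measure $\mu$ on these sites is the image of $e^{-h}\rd h\,\PP(G\in\cdot)$ under
\begin{equation}\label{anchor}
 y_t=h+\ip{b_t-m}{G}-|b_t-m|^2/2 .
\end{equation}
For $m=0$ this is \eqref{BR}. The general case follows from the substitution
$(h,G)\mapsto(h+\ip mG-|m|^2/2,\,G-m)$, which preserves $h+|G|^2/2$ and Lebesgue
measure. In particular, $\mu$ is shift invariant,
$\mu(y_s>0,\,y_t>0)=\chi(s-t)$, and
\begin{equation}\label{hom}
 \int H(y+x)\,\mu(\mathrm dy)=e^x\int H\rd\mu,\qquad x\in\R .
\end{equation}
Hence the events of $\xi/u$ have intensity $\mu/u$.

Define the \emph{size} $N(y)=|\{t\in T_n:y_t>0\}|$ of an event, and put
\[
 \sigma_n^2=\int N^2\rd\mu=\sum_{s,t\in T_n}\chi(s-t),\qquad
 r_n=\log\frac{|T_n|^2}{\sigma_n^2},\qquad v_n^2=\frac{\sigma_n^2}{u_n}.
\]
The process $\xi$ is ergodic if and only if the averages of $\chi$ over growing
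centered cubes tend to zero \cite{KS,WRS}. Since $\chi\ge0$, this is equivalent
to $r_n\to\infty$.

\begin{thm}\label{thm:main}
Let $\xi$ be an ergodic Brown--Resnick process on $\Z^d$. Suppose that
$\inf_nu_n>0$ and $\log u_n=o(\sqrt{r_n})$.
\begin{enumerate}
\item For every admissible $f$ there is a bounded sequence $s_n\ge0$ such that
\[
 \E\exp\bigl\{i\lambda(S_n(f)-\E S_n(f))/v_n\bigr\}-e^{-\lambda^2s_n^2/2}
 \longrightarrow0,\qquad\lambda\in\R .
\]
\item We have $\Var S_n\asymp v_n^2$, and \eqref{CLT} holds.
\end{enumerate}
Conversely, if $\xi$ is not ergodic and $u_n$ is constant, then no affine
normalization of $S_n$ converges in distribution to $N(0,1)$.
\end{thm}

\begin{rem}
By linearity in $f$, all joint limit points in the first assertion are centered
Gaussian. For a general $f$ they may be degenerate. Neither the constant $1/2$
nor the range of thresholds in the second assertion can be improved; see Remark
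\ref{rem:sharp}.
\end{rem}

From now on we mostly drop the index $n$. Constants $C$ do not depend on $n$ and
may change from line to line.

\subsection{The sizes of single events}

Let $\rho_n$ be the law of $\log(N/\sigma)$ under the probability measure
$\sigma^{-2}N^2\rd\mu$. It describes which event sizes carry the variance.
Theorem \ref{thm:main} rests on the following result.

\begin{prop}\label{prop:sizes}
If $\xi$ is ergodic and $0\le\ell_n=o(\sqrt{r_n})$, then
\[
 \rho_n([-\ell_n,\ell_n])\longrightarrow0\qquad\text{and}\qquad
 \limsup_{n\to\infty}\rho_n([-\ell_n,\infty))\le\tfrac12 .
\]
\end{prop}

We will bound $N$ by $Z(y)=\sum_{t\in T}e^{y_t/2}$. For $s,t\in T$, let
\begin{gather*}
 \Gamma_{st}=\gamma(s-t),\qquad m_{st}=\frac{b_s+b_t}2,\qquad
 \tilde\sigma^2=\sum_{s,t\in T}e^{-\Gamma_{st}/8},\qquad
 \pi(s,t)=\frac{e^{-\Gamma_{st}/8}}{\tilde\sigma^2},\\
 F_{st}(z)=\log\sum_{q\in T}
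 \exp\bigl\{\ip{b_q-m_{st}}{z}/2-|b_q-m_{st}|^2/4\bigr\},\qquad z\in\R^p.
\end{gather*}
With the anchor $m_{st}$ we have $\log Z=h/2+F_{st}(G)$. The next inequality holds
for any finite configuration of points $b_t$, which is why the variogram can be
arbitrary.

\begin{lem}\label{lem:key}
Let $J_{st}=\E F_{st}(G)+\Gamma_{st}/16-\log\tilde\sigma$ and
$\bar\Gamma=\sum_{s,t}\pi(s,t)\Gamma_{st}$. Then
\[
 \sum_{s,t\in T}\pi(s,t)J_{st}^+\le1+\log^+(\bar\Gamma/16).
\]
\end{lem}

The proof combines the classical relation between entropy and filtering error
\cite{Dun} with a positivity property of overlaps, similar in spirit to the one
known for spin glasses \cite{Tal}.

\begin{proof}
Draw $(s,t)$ from $\pi$, write $m=m_{st}$, and let $z_\theta=\theta m+B_\theta$,
$0\le\theta\le1$, where $B$ is an independent standard Brownian motion in $\R^p$.
Put
\[
 Q(\theta,z)=\sum_{s',t'}\pi(s',t')
 \exp\bigl\{\ip{m_{s't'}}{z}-\theta|m_{s't'}|^2/2\bigr\},\qquad
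 \hat m_\theta=\nabla_z\log Q(\theta,z_\theta).
\]
The vector $\hat m_\theta$ is a convex combination of midpoints, hence bounded.
Since $\partial_\theta Q+\frac12\Delta Q=0$ and $Q(0,0)=1$, It\^o's formula gives
\[
 \E[\log Q(1,z_1)\mid s,t]
 =\frac{|m|^2}2-\frac12\int_0^1\E\bigl[|m-\hat m_\theta|^2\mid s,t\bigr]\rd\theta .
\]
On the other hand, the parallelogram identity
\begin{equation}\label{par}
 |m_{st}|^2=(|b_s|^2+|b_t|^2)/2-\Gamma_{st}/4
\end{equation}
shows that
$Q(1,z)=\tilde\sigma^{-2}\bigl(\sum_qe^{\ip{b_q}{z}/2-|b_q|^2/4}\bigr)^2$. Thus
\[
 \log Q(1,z_1)=2F_{st}(B_1)+\ip m{B_1}+|m|^2/2-2\log\tilde\sigma .
\]
With the overlap $R_\theta=\ip{b_s-\hat m_\theta}{b_t-\hat m_\theta}$ we have
$|m-\hat m_\theta|^2=\Gamma_{st}/4+R_\theta$. Comparing the two expressions, we
obtain
\begin{equation}\label{JR}
 J_{st}=-\frac14\int_0^1\E[R_\theta\mid s,t]\rd\theta .
\end{equation}

Now fix $\theta<1$ and condition on $z_\theta$, which determines $\hat m_\theta$.
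By Bayes' formula and \eqref{par}, the conditional law of $(s,t)$ has the form
$w'_sw'_te^{-(1-\theta)\Gamma_{st}/8}$ with positive weights $w'$. As
$\Gamma_{st}=|b_s-\hat m_\theta|^2+|b_t-\hat m_\theta|^2-2R_\theta$, this law is
proportional to $w_sw_te^{\lambda R_\theta}$, where $\lambda=(1-\theta)/4$ and
$w$ is a probability vector. By Jensen's inequality,
\[
 \E[e^{-\lambda R_\theta}\mid z_\theta]
 =\Bigl(\sum_{s,t}w_sw_te^{\lambda\ip{b_s-\hat m_\theta}{b_t-\hat m_\theta}}\Bigr)^{-1}
 \le\exp\Bigl\{-\lambda\Bigl|\sum_sw_s(b_s-\hat m_\theta)\Bigr|^2\Bigr\}\le1 .
\]
Therefore $\PP(R_\theta<-x)\le e^{-\lambda x}$ and $\E R_\theta^-\le4/(1-\theta)$.
We also have $R_\theta^-\le\Gamma_{st}/4$. By \eqref{JR}, the sum in the lemma is
at most $\int_0^1\min\{1/(1-\theta),\bar\Gamma/16\}\rd\theta$, which gives the
assertion.
\end{proof}

Call a pair $(s,t)$ \emph{regular} if $r\le\Gamma_{st}\le16r$, and put
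$z_*=\sigma e^{-r/4}$. Two elementary lemmas are deferred to Appendix
\ref{app:A}. Lemma \ref{lem:pairs} shows that only regular pairs matter for
events with $Z>z_*$. Lemma \ref{lem:pin} describes the event $y[a,a']$ obtained
by fixing the values $y_s=a$ and $y_t=a'$ at a regular pair. We also use
Kwapie\'n's theorem \cite{Kwa}: if $F$ is convex, $G$ is a Gaussian vector and
$F(G)$ is integrable, then $\PP(F(G)\le\E F(G))\ge1/2$.

\begin{proof}[Proof of Proposition \ref{prop:sizes}]
We may assume that $\ell\ge r^{1/4}$. Define
\[
 \varphi(y)=\min\bigl\{1,\ (8/r)\log^+(Z(y)/z_*)\bigr\},\qquad
 N_x(y)=e^{-x/2}N(y+x).
\]
We first show that, for any sequence $0\le x=o(\sqrt r)$,
\begin{equation}\label{flat}
 \int\varphi\,(N-N_x)^2\rd\mu=o(\sigma^2).
\end{equation}
The integral equals
$\sum_{s,t}\{I_{st}(0,0)-I_{st}(0,x)-I_{st}(x,0)+I_{st}(x,x)\}$, where
\[
 I_{st}(x,x')=e^{-(x+x')/2}\int\varphi\,\1\{y_s>-x,\ y_t>-x'\}\rd\mu .
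\]
Pairs that are not regular contribute $o(\sigma^2)$, by Lemma
\ref{lem:pairs}(c). For a regular pair and $|a|,|a'|\le\sqrt r$, consider the
decomposition $Z=Z_1+Z_2$ of Lemma \ref{lem:pin}(b). Omitting $Z_2$ changes
$\varphi$ by at most $8Z_2/(rz_*)$, which has expectation $o(1)$. Replacing
$Z_1[a,a']$ by $Z_1[0,0]$ then changes it by at most $48/\sqrt r$. Hence
$\E\varphi(y[a,a'])=\E\varphi(y[0,0])+o(1)$ uniformly. By Lemma \ref{lem:pin}(a),
each of the four terms $I_{st}$ equals $\chi(s-t)\{\E\varphi(y[0,0])+o(1)\}$.
This proves \eqref{flat}.

Let $B=\{|\log(N/\sigma)|\le\ell\}$ and $B_x=B\cap\{1/2\le N_x/N\le2\}$. For large
$n$ we have $\varphi=1$ on $B$, because $Z\ge N$. On $B\setminus B_x$ we have
$(N-N_x)^2\ge N^2/4$. Therefore \eqref{hom} and \eqref{flat} give
\[
 \rho_n\bigl([x/2-\ell-1,\ x/2+\ell+1]\bigr)\ge\sigma^{-2}\int_{B_x}N_x^2\rd\mu
 \ge\tfrac14\rho_n([-\ell,\ell])-o(1).
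\]
For $x=j(4\ell+6)$, $j=1,\dots,j_0$, the intervals on the left are disjoint. Thus
$\limsup_n\rho_n([-\ell,\ell])\le4/j_0$ for every $j_0$, which is the first
assertion.

It remains to bound
\[
 \rho_n((\ell,\infty))=\sigma^{-2}\sum_{s,t}\mu(y_s>0,\ y_t>0,\ N>\sigma e^\ell).
\]
Again only regular pairs matter. By Lemmas \ref{lem:key} and \ref{lem:pairs}(b)
and Markov's inequality, those with $J_{st}>\ell/2$ contribute at most
$C(\log r)/\ell=o(1)$. Consider one of the remaining pairs. In the notation of
Lemma \ref{lem:pin},
\[
 \log Z(y[0,0])=\Gamma_{st}/16+F_{st}(G^\perp).
\]
The function $F_{st}$ is convex and $G^\perp=\E[G\mid G^\perp]$, so
$\E F_{st}(G^\perp)\le\E F_{st}(G)$. By Kwapie\'n's theorem and Lemma
\ref{lem:pairs}(b), with probability at least $1/2$,
\[
 \log Z(y[0,0])\le\log\tilde\sigma+\ell/2\le\log\sigma+2\ell/3
\]
for large $n$. Let $E,E'$ be the exponential variables of Lemma \ref{lem:pin}.
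Part (b) of that lemma now gives $N(y[E,E'])\le Z(y[E,E'])\le\sigma e^\ell$ with
probability at least $1/2-o(1)$. By part (a), the term of this pair is at most
$\chi(s-t)(1/2+o(1))$, uniformly in the pair. Summing completes the proof.
\end{proof}

\subsection{Normal approximation}

For a functional $H$ of a PPP $\eta$ with finite intensity measure $\nu$, let
$D_yH(\eta)=H(\eta+\delta_y)-H(\eta)$. Let $\eta^\theta$ be obtained by keeping
each point of $\eta$ with probability $\theta$ and adding an independent PPP with
intensity $(1-\theta)\nu$. For bounded $H,H'$, we have \cite[Chapter 20]{LP}
\begin{equation}\label{cov}
 \E[HH']-\E H\,\E H'
 =\int_0^1\!\!\int\E\bigl[D_yH(\eta)\,D_yH'(\eta^\theta)\bigr]\,\nu(\mathrm dy)\rd\theta .
\end{equation}
We use this identity as in the Malliavin--Stein method \cite{PSTU}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work with the events of $\xi/u$. The $t$th summand $H_t$ of $S_n(f)$ depends
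only on the events in $A_t=\{y:\max_{k\in K}y_{t+k}>0\}$. Let
$N_K(y)=|\{t\in T:y\in A_t\}|$. Then $N_K(y)\le\sum_{k\in K}N(y_{\cdot+k})$, so
$u^{-1}\int N_K^2\rd\mu\le Cv^2$.

First we remove the large events. Put $\ell=|\log u|+r^{1/4}$ and
$\varepsilon=\max\{\rho_n([-\ell,\ell])^{1/4},\exp(-r^{1/4})\}$. Then
$\varepsilon v\ge\sigma e^{-\ell}$, and Proposition \ref{prop:sizes} gives
$\varepsilon\to0$ and
\[
 u^{-1}\mu(N>\varepsilon v)\le\varepsilon^{-2}\rho_n([-\ell,\ell])+u^{-1}e^{-2\ell}
 \longrightarrow0 .
\]
Call $y$ \emph{large} if $N(y_{\cdot+k})>\varepsilon v$ for some $k\in K$. Let
$\eta$ consist of the events in $\bigcup_{t\in T}A_t$ that are not large, let
$\nu$ be its intensity, and let $S'=\sum_tH_t(\eta)$. The large events have total
intensity $o(1)$. By the Cauchy--Schwarz inequality,
\[
 \E|S_n(f)-S'|\le Cu^{-1}\int_{\{y\text{ large}\}}N_K\rd\mu=o(v).
\]
So it suffices to consider $X=(S'-\E S')/v$.

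Let $\Lambda_\theta=\int D_yX(\eta)D_yX(\eta^\theta)\,\nu(\mathrm dy)$. We have
$|D_yX|\le CN_K(y)/v\le C\varepsilon$ for $\nu$-almost all $y$. By \eqref{cov},
$s_n^2:=\Var X=\int_0^1\E\Lambda_\theta\rd\theta$ is bounded. Applying \eqref{cov}
to $e^{i\lambda X}$ and $X$, we find that $\psi(\lambda)=\E e^{i\lambda X}$
satisfies
\begin{equation}\label{ode}
 |\psi'(\lambda)+\lambda s_n^2\psi(\lambda)|
 \le|\lambda|\sup_\theta(\Var\Lambda_\theta)^{1/2}+C\lambda^2\varepsilon .
\end{equation}

Put $c'(s,t)=\nu(A_s\cap A_t)$. Then $v^2\Lambda_\theta$ is a sum over
$s,t\in T$ of terms bounded by $Cc'(s,t)$, each depending only on the points of
$\eta$ and $\eta^\theta$ in $A_s\cup A_t$. The pair $(\eta,\eta^\theta)$ is
determined by a marked PPP with intensity at most $2\nu$. If two functionals of it
are bounded by $1$ and depend only on the points in $A$ and $A'$, respectively,
their covariance is at most $C\nu(A\cap A')$ in absolute value. Indeed, deleting
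the points in $A\cap A'$ from the argument of the first makes it independent of
the second. Lemma \ref{lem:pairs}(a) gives $\sum_tc'(s,t)\le Cv^2/|T|$, and hence
\[
 \Var\Lambda_\theta\le\frac C{v^4}\sum_{s,t,s',t'}c'(s,t)\,c'(s',t')\,c'(s,s')
 \le\frac{Cv^2}{|T|^2}=\frac{Ce^{-r}}u\longrightarrow0 .
\]
Integrating \eqref{ode} proves the first assertion.

For the number of exceedances take $K=\{0\}$ and put $c(s,t)=\chi(s-t)/u$, so
that $c'\le c\le C$. The void probabilities of a PPP give
\begin{equation}\label{var}
 \Var S_n=e^{-2/u}\sum_{s,t}(e^{c(s,t)}-1)\asymp v^2,\qquad
 \Var S'\ge e^{-2/u}\sum_{s,t}(e^{c'(s,t)}-1).
\end{equation}
Note that $e^c-e^{c'}\le e^c(c-c')$. Large events have $Z>z_*$, so by Lemma
\ref{lem:pairs}(c) the sum of $c-c'$ over the pairs that are not regular is
$o(v^2)$. For regular pairs, $e^c=1+o(1)$. Moreover,
$\sum_{s,t}(c-c')\le v^2\rho_n([-\ell,\infty))$. By Proposition \ref{prop:sizes},
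\[
 \Var S_n-\Var S'\le(\tfrac12+o(1))e^{-2/u}v^2\le(\tfrac12+o(1))\Var S_n .
\]
Thus $s_n$ is bounded away from zero for large $n$, and
$(S_n-\E S_n)/\sqrt{\Var S'}\dto N(0,1)$. Fatou's lemma then gives
$\limsup_n\Var S'/\Var S_n\le1$. So \eqref{CLT} holds with $\kappa_n$ the point of
$[1/2,1]$ nearest to $\Var S'/\Var S_n$.

Finally, let $u$ be constant and $\xi$ not ergodic. By the mean ergodic theorem,
$S_n/|T_n|$ converges in $L^2$ to a random variable with values in $[0,1]$. By the
first formula in \eqref{var}, this limit is not constant. The convergence of
types theorem then excludes a normal limit.
\end{proof}

\section{Regularly varying tail correlation}\label{sec:rv}

Throughout this section we assume that $\chi(t)\sim\varrho(|t|)$ as
$|t|\to\infty$, where $\varrho$ is regularly varying with index $-\delta$ and
$0<\delta<d$. The process is then ergodic and has long memory. An example is the
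variogram $\gamma(t)=8\delta\log(1+|t|)$. We also assume that the Gaussian vector
$(Y(k))_{k\in K\setminus\{0\}}$ is non-degenerate. For admissible $f$ and
$\beta>0$, put
\[
 c_\beta(f)=\int_\R\E f\bigl((e^{z+Y(k)-\beta\gamma(k)/2})_{k\in K}\bigr)\,
 \beta e^{-\beta z}\rd z .
\]
Thus $c_1(f)$ is the integral of $f$ with respect to the exponent measure of
$\xi$. Let $\zeta_2$ be standard normal. For $\alpha\in(0,2)\setminus\{1\}$, let
$\zeta_\alpha$ be the sum of the points of a PPP on $(0,\infty)$ with intensity
$\alpha x^{-\alpha-1}\rd x$, compensated to have mean zero if $\alpha>1$. It is a
totally skewed $\alpha$-stable variable.

\begin{thm}\label{thm:rv}
Let $u_n\to\infty$ and $\log u_n/\log n\to\tau\ge0$, and put
\[
 \beta=\frac12+\frac{\tau}{4\delta},\qquad\alpha=\frac1\beta .
\]
Suppose that $4\delta\beta^2<d$. Then there are constants
$a_n=n^{d-2\delta\beta^2+o(1)}$ such that the following assertions hold, jointly
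for any finite number of admissible $f$.
\begin{enumerate}
\item If $0\le\tau<2\delta$, then
$(S_n(f)-\E S_n(f))/a_n\dto c_\beta(f)\,\zeta_\alpha$.
\item If $\tau>2\delta$, then $S_n(f)/a_n\dto c_\beta(f)\,\zeta_\alpha$.
\item In the normal case $\tau=0$,
\begin{equation}\label{frac}
 \frac{a_n^2}{\Var S_n}=\bar\Phi\Bigl(\frac{\log u_n}{\sqrt{2\delta\log n}}\Bigr)+o(1).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:sharp}
Here $r_n\sim\delta\log n$. By \eqref{frac}, $\kappa_n\to1/2$ in \eqref{CLT}
whenever $u_n\to\infty$ and $\log u_n=o(\sqrt{r_n})$, and \eqref{CLT} fails as
soon as $\log u_n/\sqrt{r_n}$ has a positive finite limit. The condition
$4\delta\beta^2<d$ always holds for small $\tau$. If $\delta\le d/4$, it holds on
the whole range $\tau<2\delta$.
\end{rem}

Define $g$ for large arguments by $\varrho=2\bar\Phi(\sqrt g/2)$, and put
$w=g(n)/2\sim4\delta\log n$. In \eqref{anchor} we now take as anchor the
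barycenter of $\{b_t:t\in T\}$. The contribution of a single event is
\[
 \Psi_f(y)=\sum_{t\in T}f\bigl((e^{y_{t+k}})_{k\in K}\bigr).
\]
The next lemma, proved in Appendix \ref{app:B}, compares $\Psi_f$ with a discrete
Gaussian multiplicative chaos \cite{Kah}. Such a link between level sets and chaos
is known for the Gaussian free field \cite{BL}. In the lemma, $h$ is fixed and
expectations and norms refer to $G$.

\begin{lem}\label{lem:chaos}
Let $\beta_n\to\beta>0$ with $4\delta\beta^2<d$. Put
$q(h)=\E\sum_{t\in T}e^{\beta_ny_t}$ and $M_n=\sum_{t\in T}e^{\beta_ny_t}/q(h)$,
which does not depend on $h$. Then $(M_n^2)$ is uniformly integrable. Uniformly in
$h\in\R$ and $t\in T+K$,
\[
 q(h)\asymp|T|e^{\beta_nh+(\beta_n^2-\beta_n)w/2},\qquad
 \PP(y_t>0)\le\frac{Cq(h)}{|T|\sqrt w},
\]
and, for admissible $f$ and with $x=h+(\beta_n-1/2)w$,
\[
 \Bigl\|\Psi_f-c_\beta(f)\frac{e^{-x^2/(2w)}}{\beta\sqrt{2\pi w}}\,q(h)M_n\Bigr\|_2
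 =o\Bigl(\frac{q(h)}{\sqrt w}\Bigr).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
By linearity it suffices to treat one $f$. With $z=h+\log u$, the events of
$\xi/u$ are generated by a PPP of pairs $(z,G)$ with intensity
$e^{-z}\rd z\,\PP(G\in\cdot)$. Let $x_n=\sqrt w$ if $\tau=0$ and $x_n=0$ otherwise,
and put
\[
 \beta_n=\frac12+\frac{\log u+x_n}w\longrightarrow\beta,\qquad
 \tilde a_n=\frac{q(-\log u)}{\beta\sqrt{2\pi w}}=n^{d-2\delta\beta^2+o(1)}.
\]
Lemma \ref{lem:chaos} states that, uniformly in $z$,
\begin{equation}\label{approx}
 \bigl\|\Psi_f-c_\beta(f)\,\tilde a_ne^{\beta_nz}e^{-(z+x_n)^2/(2w)}M_n\bigr\|_2
 =o(\tilde a_ne^{\beta_nz}).
\end{equation}

\emph{Reduction to single events for $\beta<1$.} By the Poisson chaos expansion
\cite[Chapter 18]{LP}, $H_t-\E H_t$ is the compensated Poisson integral of
$y\mapsto\E D_yH_t$ plus a remainder $R_t$, where
\[
 \E R_sR_t=\sum_{j\ge2}\frac1{j!}\int(\E D^jH_s)(\E D^jH_t)\rd(\mu/u)^{\otimes j}.
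\]
The iterated difference $D^jH_t$ is bounded by $2^j\|f\|_\infty$ and vanishes
outside $A_t^j$. Therefore
\[
 \E\Bigl(\sum_tR_t\Bigr)^2\le\frac C{u^2}\sum_{s,t}\mu(A_s\cap A_t)^2
 \le n^{2d-\min(d,2\delta)-2\tau+o(1)}
 =\tilde a_n^2\,n^{4\delta(1-\beta)^2-\min(d,2\delta)+o(1)}.
\]
This is $o(\tilde a_n^2)$, as $4\delta(1-\beta)^2\le\delta$. Moreover,
$|\sum_t\E D_yH_t-\Psi_f(y)|\le CN_K(y)/u$, and $N_K=\Psi_{f_*}$ for the admissible
function $f_*(x)=\1\{\max_kx_k>1\}$. Up to $o_\PP(\tilde a_n)$, the variable
$S_n(f)-\E S_n(f)$ is therefore the compensated Poisson integral of a function
that satisfies \eqref{approx} in place of $\Psi_f$.

\emph{The case $1/2<\beta<1$.} Replace this function by
$c_\beta(f)\tilde a_ne^{\beta_nz}M_n$. By \eqref{approx} and dominated
convergence, the integral over $z\le0$ changes by $o(\tilde a_n)$ in $L^2$, since
$2\beta>1$. The integral over $z>0$ changes by $o(\tilde a_n)$ in $L^1$, since
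$\beta<1$. The points $\tilde a_ne^{\beta_nz}M_n$ form a PPP that gives intensity
$(a_n/x)^{1/\beta_n}$ to $(x,\infty)$, where
\begin{equation}\label{an}
 a_n=\tilde a_n\bigl(\E M_n^{1/\beta_n}\bigr)^{\beta_n}\asymp\tilde a_n .
\end{equation}
The last relation follows from $\E M_n=1$, $\E M_n^2\le C$ and H\"older's
inequality. The compensated sum of these points has the law of
$a_n\zeta_{1/\beta_n}$, and the assertion follows.

\emph{The case $\beta>1$.} Fix $z_1>0$. With probability at least $1-e^{-z_1}$
there is no event with $z>z_1$. By Lemma \ref{lem:chaos}, the events in $A_t$ with
$z\le z_1$ have intensity $O(\tilde a_n/|T|)$. Summed over $t$, the expected number
of pairs of such events in $A_t$ is $O(\tilde a_n^2/|T|)=o(\tilde a_n)$. On the
event that no $z$ exceeds $z_1$, we can thus replace $S_n(f)$ by the sum of
$\Psi_f$ over all events, with an error $o(\tilde a_n)$ in $L^1$. By
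\eqref{approx} and dominated convergence, the same is true of the replacement of
$\Psi_f$ by $c_\beta(f)\tilde a_ne^{\beta_nz}M_n$. Letting $z_1\to\infty$ proves
the second assertion, with $a_n$ as in \eqref{an}.

\emph{The case $\beta=1/2$.} Put
\[
 a_n^2=\tilde a_n^2\,\E M_n^2\int_{-\infty}^0
 e^{(2\beta_n-1)z-(z+\sqrt w)^2/w}\rd z .
\]
As $2\beta_n-1\ge2/\sqrt w$, we have $a_n^2\asymp\tilde a_n^2/(2\beta_n-1)$. In
particular, $\tilde a_n=o(a_n)$ and $a_n=\tilde a_nn^{o(1)}$. By \eqref{approx},
the compensated integral over $z>0$ is $O(\tilde a_n)$ in $L^1$. On $z\le0$ we may
pass to the approximation in \eqref{approx}, with an error $o(a_n)$ in $L^2$. The
resulting integral has variance $c_\beta(f)^2a_n^2$, and its integrand is $M_n$
times a function of $z$ bounded by $C\tilde a_n$. Uniform integrability of $M_n^2$
gives Lindeberg's condition, and hence the normal limit.

It remains to prove \eqref{frac}. By \eqref{approx} for $f(x)=\1\{x_0>1\}$ and by
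\eqref{var},
\[
 a_n^2\sim u^{-1}\int_{-\infty}^{-\log u}e^{-h}\,\E N^2\rd h,\qquad
 \Var S_n\sim u^{-1}\int_\R e^{-h}\,\E N^2\rd h ,
\]
where $\E N^2$ is taken for fixed $h$. Apply Lemma \ref{lem:chaos} with
$\beta_n=1/2$ and with $\beta_n=1/2\pm w^{-1/2}$. For some
$k_n\asymp|T|^2e^{-w/4}/w$, we obtain, uniformly in $h$,
\[
 e^{-h}\,\E N^2=k_n\{e^{-h^2/w}+o(1)\},\qquad
 e^{-h}\,\E N^2\le Ck_ne^{-2|h|/\sqrt w}.
\]
By dominated convergence, the law of $h/\sqrt w$ under the normalized weight
$e^{-h}\,\E N^2$ tends to $N(0,1/2)$. Since $w/2\sim2\delta\log n$, this gives
\eqref{frac}.
\end{proof}

\section{Outlook: Consequences for estimation}\label{sec:stat}

Fix $\lambda\ge1$ and let $f_\lambda(x)=\1\{x_0>\lambda\}$, so that
$c_\beta(f_\lambda)=\lambda^{-\beta}$. For admissible $f$, put
\[
 \hat Q_n=\frac{S_n(f)}{S_n(f_\lambda)},\qquad
 \bar Q_n=\frac{\E S_n(f)}{\E S_n(f_\lambda)},\qquad
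 Q_\beta=\frac{c_\beta(f)}{c_\beta(f_\lambda)} .
\]
The target of the POT estimator $\hat Q_n$ is $Q_1$. Since $A_t$ contains two or
more events with probability $O(u_n^{-2})$, we have $\bar Q_n=Q_1+O(1/u_n)$.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm:rv}, the following holds.
\begin{enumerate}
\item If $\tau<2\delta$, then $n^d/(u_na_n)=n^{2\delta(1-\beta)^2+o(1)}$ and
\[
 \frac{n^d}{u_na_n}(\hat Q_n-\bar Q_n)\dto
 \lambda^{1-\beta}(Q_\beta-Q_1)\,\zeta_\alpha .
\]
\item If $\tau>2\delta$, then $\hat Q_n\to Q_\beta$ in probability.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, Theorem \ref{thm:rv} gives
$\lambda u_nS_n(f_\lambda)/n^d\to1$ in probability and
$(S_n(f)-\bar Q_nS_n(f_\lambda))/a_n\dto\lambda^{-\beta}(Q_\beta-Q_1)\zeta_\alpha$.
In the second case, use the joint convergence and $\zeta_\alpha>0$.
\end{proof}

\begin{ex}[The incremental distribution, cf.\ \cite{EMOS}]
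Let $s_k>0$ for $k\in K\setminus\{0\}$, and choose $\lambda\ge1$ with
$\lambda s_k\ge1$ for all such $k$. The function
$f(x)=\1\{x_0>\lambda,\ x_k\le s_kx_0\text{ for }k\ne0\}$ is admissible, and
$\hat Q_n$ is the empirical distribution function of the increments at the
exceedances of $\lambda u_n$. Here
\[
 Q_\beta=\PP\bigl(W(k)e^{-(\beta-1)\gamma(k)/2}\le s_k\text{ for }k\ne0\bigr).
\]
If $\delta<d/4$ and $2\delta<\tau<2\sqrt{d\delta}-2\delta$, the estimator
converges to this wrong limit, although the number of exceedances grows faster
than $n^{d/2}$. For $\tau<2\delta$ it is consistent. Under long memory, raising
the threshold can therefore destroy consistency.
\end{ex}

\begin{ex}[The conjecture of Oesting and Rapp]
Let $d=1$ and $\chi(t)=C_0|t|^{-\delta}$ for $t\ne0$. For small $C_0$ this is the
tail correlation function of a Brown--Resnick process. Indeed, the inverse $\phi$
of $x\mapsto-\log(2\bar\Phi(\sqrt x/2))$ satisfies $\phi'\to8$ and $\phi''\to0$ at
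infinity. Hence $\gamma(0)=0$ and $\gamma(t)=\phi(\delta\log t-\log C_0)$,
$t\ge1$, define an increasing concave sequence. Such a sequence is a positive
mixture of the variograms $\min(|t|,j)$, $1\le j\le\infty$.

Take $K=\{0,k\}$ with $k\ne0$, $\lambda=1$ and $f(x)=\1\{x_0>1,\,x_k>1\}$. Then
$\hat Q_n$ is the empirical tail correlation, and
$Q_\beta=2\bar\Phi(\beta\sqrt{\gamma(k)}/2)$ differs from $Q_1=\chi(k)$ for
$\beta\ne1$. The conjecture at the end of \cite[Section 5]{OR} states that
\begin{equation}\label{conj}
 \sqrt{n^\delta\,\PP(\xi(0)>u_n)}\,\bigl(\hat Q_n-\chi(k)\bigr)
\end{equation}
has a non-degenerate limit. Let $\delta\le1/4$ and $u_n=n^\tau$ with
$\delta/3<\tau<\delta$, so that the normalization diverges and the bias is
negligible. By Corollary \ref{cor}, the expression \eqref{conj} is
\[
 O_\PP\bigl(n^{-\tau^2/(8\delta)+o(1)}\bigr)+O\bigl(n^{(\delta-3\tau)/2}\bigr),
\]
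and so it tends to zero. For $(6-4\sqrt2)\delta<\tau<2\delta$, the error
$\hat Q_n-\chi(k)$ has order $n^{-(2\delta-\tau)^2/(8\delta)+o(1)}$, and its limit
law is stable with index $4\delta/(2\delta+\tau)$. On the other hand, if
$u_n\to\infty$ and $\log u_n/\sqrt{\log n}$ has a finite limit, then the
conjectured rate is correct for $\hat Q_n-\bar Q_n$, and the limit is normal.
\end{ex}

Theorem \ref{thm:rv} leaves open the boundary case $\tau=2\delta$ and the range
$4\delta\beta^2\ge d$, where the second moment argument of Appendix \ref{app:B}
does not apply.

\appendix

\section{Auxiliary Results for the Proof of Theorem \ref{thm:main}}\label{app:A}

We assume that $r\to\infty$ and use the standard bounds
\begin{equation}\label{mills}
 \chi(s-t)\le e^{-\Gamma_{st}/8},\qquad
 \chi(s-t)\asymp(1+\Gamma_{st})^{-1/2}e^{-\Gamma_{st}/8}.
\end{equation}

\begin{lem}\label{lem:pairs}
For large $n$, the following assertions hold.
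\begin{enumerate}
\item[(a)] $\sum_{t\in T}\chi(t-s)\le2^d\sigma^2/|T|$ for all $s\in\Z^d$.
\item[(b)] $\sigma^2\le\tilde\sigma^2\le C\sqrt r\,\sigma^2$ and
$\bar\Gamma\le8r+8$. For regular pairs, $\chi(s-t)\le C\sigma^2\pi(s,t)$.
\item[(c)] The sum of $\mu(y_s>-\sqrt r,\ y_t>-\sqrt r,\ Z>z_*)$ over all pairs
$(s,t)\in T^2$ that are not regular is $o(\sigma^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have
$|T|\sum_{t\in T}\chi(t-s)\le\sum_{s'\in s+T}\sum_{t'\in T+T}\chi(t'-s')$, and
$T+T$ is covered by $2^d$ translates of $T$. By the Cauchy--Schwarz inequality in
$L^2(\mu)$, the double sum over any two translates of $T$ is at most $\sigma^2$.

(b) By \eqref{mills}, $\sigma^2\le\tilde\sigma^2$, and the pairs with
$\Gamma_{st}\le8r$ contribute at most $C\sqrt r\,\sigma^2$ to $\tilde\sigma^2$. For
$x\ge0$, the pairs with $\Gamma_{st}>8r+8x$ contribute at most
$|T|^2e^{-r-x}=\sigma^2e^{-x}$. This gives the bounds on $\tilde\sigma^2$ and
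$\bar\Gamma$. For regular pairs,
$\chi(s-t)\le Cr^{-1/2}\tilde\sigma^2\pi(s,t)\le C\sigma^2\pi(s,t)$.

(c) By \eqref{hom} and \eqref{mills}, the pairs with $\Gamma_{st}>16r$ contribute
at most $e^{\sqrt r-r}\sigma^2$. By (a) and \eqref{mills}, for each $s$ there are
at most $C\sqrt r\,e^{r/8}\sigma^2/|T|$ sites $t\in T$ with $\Gamma_{st}<r$. Using
the anchor $b_s$, we get
\[
 \sum_s\mu(y_s>-\sqrt r,\ Z>z_*)
 \le\frac1{z_*}\sum_{s,t}\int_{\{y_s>-\sqrt r\}}e^{y_t/2}\rd\mu
 =\frac{2e^{\sqrt r/2}\tilde\sigma^2}{z_*}.
\]
Since $\sigma/|T|=e^{-r/2}$ and $z_*=\sigma e^{-r/4}$, the product of the last two
bounds is at most $Cre^{\sqrt r/2-r/8}\sigma^2$.
\end{proof}

\begin{lem}\label{lem:pin}
Let $(s,t)$ be regular, and write $\Gamma=\Gamma_{st}$ and $m=m_{st}$. Let
$G^\perp$ be the projection of $G$ on the orthogonal complement of $b_s-b_t$. For
$a,a'\in\R$ and $q\in T$, define
\[
 y[a,a']_q=\frac\Gamma8+\frac{a+a'}2+(a-a')\frac{\ip{b_q-m}{b_s-b_t}}{\Gamma}
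 +\ip{b_q-m}{G^\perp}-\frac{|b_q-m|^2}2 .
\]
Let $E,E'$ be exponential with mean $2$, independent of each other and of $G$. The
following assertions hold uniformly over regular pairs.
\begin{enumerate}
\item[(a)] If $0\le x,x'=o(\sqrt r)$, then, uniformly over measurable
$H:\R^T\to[0,1]$,
\[
 e^{-(x+x')/2}\int H\,\1\{y_s>-x,\ y_t>-x'\}\rd\mu
 =\chi(s-t)\bigl\{\E H(y[E-x,E'-x'])+o(1)\bigr\}.
\]
\item[(b)] There is a decomposition $Z(y[a,a'])=Z_1[a,a']+Z_2[a,a']$ into
non-negative terms such that, for large $n$ and $|a|,|a'|\le\sqrt r$,
\[
 |\log Z_1[a,a']-\log Z_1[0,0]|\le3(|a|+|a'|),\qquad
 \E Z_2[a,a']\le\sigma e^{-r}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) With the anchor $m$ in \eqref{anchor}, we have $h=\Gamma/8+(y_s+y_t)/2$ and
$\ip{b_s-b_t}G=y_s-y_t$, so that $y=y[y_s,y_t]$. In the coordinates
$(y_s,y_t,G^\perp)$, the intensity is the product of the law of $G^\perp$ and the
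measure with density
\[
 \frac{e^{-\Gamma/8}}{\sqrt{2\pi\Gamma}}
 \exp\Bigl\{-\frac{y_s+y_t}2-\frac{(y_s-y_t)^2}{2\Gamma}\Bigr\}.
\]
Now $4e^{-\Gamma/8}/\sqrt{2\pi\Gamma}\sim\chi(s-t)$, and
$(E-x-E'+x')^2/\Gamma\to0$ in probability.

(b) Let $Z_1$ collect the sites $q$ with $|b_q-m|\le5\sqrt r$, which include $s$
and $t$. For these sites $|\ip{b_q-m}{b_s-b_t}|/\Gamma\le5$, which gives the first
bound. For every other site and large $n$,
\[
 \E e^{y[a,a']_q/2}\le\exp\bigl\{r+\sqrt r/2+|b_q-m|-|b_q-m|^2/8\bigr\}\le e^{-2r}.
\]
Finally, $|T|e^{-2r}\le\sigma e^{-r}$.
\end{proof}

\section{Proof of Lemma \ref{lem:chaos}}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:chaos}]
\emph{Covariances.} The derivative of $\log(2\bar\Phi(\sqrt x/2))$ tends to $-1/8$.
Hence $\gamma(t)=g(|t|)+o(1)$, and $e^g$ is regularly varying with index
$8\delta$. In particular, $\gamma(t+k)-\gamma(t)\to0$ as $|t|\to\infty$, for each
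fixed $k$. Put $L_{st}=w-\gamma(s-t)/2$ for $s,t\in T+K$. By Potter's bounds
\cite[Theorem 1.5.6]{BGT}, for every $\epsilon>0$ there is a $C$ such that
\[
 -C\le L_{st}\le C+(4\delta+\epsilon)\log^+\frac n{1+|s-t|}.
\]
Fix $\beta_*>\beta$ with $4\delta\beta_*^2<d$. For $\varepsilon>0$, call a pair
\emph{near} if $|s-t|\le\varepsilon n$ and \emph{far} otherwise. Then
\begin{equation}\label{sum}
 \max_s\frac1{|T|}\sum_te^{\beta_*^2L_{st}}\le C,\qquad
 \lim_{\varepsilon\to0}\limsup_{n\to\infty}
 \frac1{|T|^2}\sum_{(s,t)\text{ near}}e^{\beta_*^2L_{st}}=0 .
\end{equation}
Let $\bar L_s$ be the average of $L_{st}$ over $t\in T$, and let $\bar L$ be the
average of $\bar L_s$ over $s\in T$. These averages are bounded, and
$\bar L_{s+k}-\bar L_s\to0$ uniformly in $s\in T$, $k\in K$. By the choice of the
anchor,
\begin{equation}\label{covB}
 \Cov(y_s,y_t)=L_{st}-\bar L_s-\bar L_t+\bar L,\qquad
 \E y_t=h-\tfrac12\Var y_t .
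\end{equation}
Thus $\Var y_t=w+O(1)$, which gives the order of $q(h)$ and
\[
 \E e^{\beta_ny_t}\asymp\frac{q(h)}{|T|},\qquad
 \E e^{\beta_n(y_s+y_t)}\asymp\frac{q(h)^2}{|T|^2}\,e^{\beta_n^2L_{st}}.
\]
Exponential tilting leaves covariances unchanged, so the density of $y_t$ remains
bounded by $C/\sqrt w$. Tilting by $e^{\beta_ny_t}$ therefore gives the bound on
$\PP(y_t>0)$. We write $\PP^{st}$ for the probability measure tilted by
$e^{\beta_n(y_s+y_t)}$.

\emph{Uniform integrability.} For $R>0$,
\[
 \E[M_n^2\1\{M_n>R\}]\le\frac C{|T|^2}\sum_{s,t}e^{\beta_n^2L_{st}}\,\PP^{st}(M_n>R).
\]
For a far pair, every site is at distance at least $\varepsilon n/2$ from $s$ or
from $t$. Hence
$\E^{st}M_n\le C|T|^{-1}\sum_{t'}e^{\beta_n^2(L_{st'}+L_{tt'})}\le C_\varepsilon$.
Markov's inequality and \eqref{sum} give the uniform integrability of $M_n^2$.

\emph{Near pairs.} Let $p(x)=e^{-x^2/(2w)}/\sqrt{2\pi w}$ and
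\[
 V_t=f\bigl((e^{y_{t+k}})_{k\in K}\bigr)e^{-\beta_ny_t}-\beta^{-1}c_\beta(f)\,p(x).
\]
We have to show that
\begin{equation}\label{goal}
 \sum_{s,t\in T}\E\bigl[e^{\beta_n(y_s+y_t)}V_sV_t\bigr]=o(q(h)^2/w).
\end{equation}
Write $\Gamma=\gamma(s-t)$. By \eqref{covB}, $y_s+y_t$ has variance at least
$2w-C$ and bounded covariance with $y_s-y_t$, whose variance is $\Gamma$. For
$\Gamma\ge1$, the density of $(y_s,y_t)$ under $\PP^{st}$ is therefore at most
$C/\sqrt{w\Gamma}$. For $\Gamma<1$, we use that the density of $y_s+y_t$ is at most
$C/\sqrt w$. In both cases,
\[
 \PP(y_s>0,\ y_t>0)\le\frac{C\,\E e^{\beta_n(y_s+y_t)}}{\sqrt{w(1+\Gamma)}}
 \le\frac{Cq(h)^2}{|T|^2w}\,e^{\beta_*^2L_{st}},
\]
because $w/(1+\Gamma)\le1/2+L_{st}^+$. The last bound also holds for
$p(x)\E[\1\{y_s>0\}e^{\beta_ny_t}]$ and for $p(x)^2\,\E e^{\beta_n(y_s+y_t)}$. Now
$|f((e^{y_{t+k}})_k)|\le C\sum_k\1\{y_{t+k}>0\}$, and shifting $s$ and $t$ by
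elements of $K$ changes $L_{st}$ by $O(1)$. By \eqref{sum}, the near pairs
contribute an arbitrarily small multiple of $q(h)^2/w$ to \eqref{goal} if
$\varepsilon$ is small.

\emph{Far pairs.} Fix $\varepsilon$. It suffices to show that
$w\,\E^{st}[V_sV_t]\to0$ uniformly in $h$ and over far pairs. Let
$\Delta_t=(y_{t+k}-y_t)_{k\in K\setminus\{0\}}$. Under $\PP^{st}$, the vector
$\Delta=(\Delta_s,\Delta_t)$ is Gaussian and its law does not depend on $h$. By
\eqref{covB}, its mean and covariance converge uniformly to those of two
independent copies of the non-degenerate vector $(Y(k)-\beta\gamma(k)/2)_{k\ne0}$.

The covariances between $\Delta$ and $(y_s,y_t)$ are bounded. Given $\Delta$, the
pair $(y_s,y_t)$ is therefore Gaussian with covariance matrix $wI+O(1)$ and mean
$(x,x)+O(1+|\Delta|)$. Its conditional density is at most $C/w$. At a point
$(z,z')$ it equals $p(x)^2+o(1/w)$, uniformly in $x$ and locally uniformly in
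$(z,z',\Delta)$. Likewise, the marginal conditional densities are at most
$C/\sqrt w$ and equal $p(x)+o(1/\sqrt w)$. Since $f((e^{y_{t+k}})_k)$ vanishes for
$y_t\le-|\Delta|$, dominated convergence applies to the integrals over
$(z,z',\Delta)$. By the definition of $c_\beta(f)$, each of the four products in
the expansion of $\E^{st}[V_sV_t]$ has expectation
$\beta^{-2}c_\beta(f)^2p(x)^2+o(1/w)$. Two of them enter with a negative sign, so
the leading terms cancel. This proves \eqref{goal}.
\end{proof}

\end{document}
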